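\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}

\title{Solution algebras with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

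\begin{document}

\begin{abstract}
We extend the theory of solution algebras of Andr\'e and Nagy--Szamuely to Picard--Vessiot theory with finitely many commuting difference and differential parameters. This covers the setting of Ovchinnikov and Wibmer, which Nagy and Szamuely left open. Solution fields correspond to subgroups of the Galois group with quasi-affine quotient, and solution algebras to affine schemes with operators that have an open dense orbit. We also characterize these subgroups by a numerical criterion. For one difference parameter, the only obstruction comes from a nonnegative real eigenvalue of the parameter on the character group.
\end{abstract}

\maketitle

\section{Introduction}

The Galois correspondence for a linear differential equation matches the intermediate differential fields of a Picard--Vessiot extension with the closed subgroups $H$ of the Galois group $G$. Only some of these fields are generated by solutions of linear differential equations. Andr\'e \cite{An} named them solution fields, and proved that they are the ones for which $H$ is observable, that is, $G/H$ is quasi-affine. He also showed that the algebras generated by solutions correspond to affine $G$-varieties with a dense orbit.

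Nagy and Szamuely \cite{NS} proved the second result in an abstract tensor category. They obtained the first for iterative differential equations, and for difference equations in characteristic $0$ with bijective endomorphism and algebraically closed constants. To our knowledge these are the most general results of the kind. In all of them $G$ is of finite type.

In (\cite{NS}, Remark 7.3) they raise the problem of covering the Galois theory of Ovchinnikov and Wibmer \cite{OW}. That theory treats a linear difference equation $\phi(y)=Ay$ in the presence of a second endomorphism $\sigma$, the parameter. The characteristic and the constants are arbitrary, and neither endomorphism need be bijective. The Galois group is defined by difference equations, and is usually not of finite type.

We solve this problem for any finite set $\Pi$ of commuting endomorphisms and derivations as parameters. Characteristic $0$ is required only if $\Pi$ contains a derivation. As in \cite{NS}, we work in a pointed tensor category and assume that a Picard--Vessiot ring $P$ is given. Let $G$ be its Galois group and $L$ its total ring of fractions.

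\begin{theorem}[= Theorem \ref{fields}]\label{A}
Assume that $L$ is a finite product of fields. For a $\Pi$-closed subgroup $H$ of $G$, the ring of invariants $L^H$ is a solution field if and only if $H$ is observable.
\end{theorem}

The assumption on $L$ holds in \cite{OW} and in the parameterized theories of \cite{CS,DHW1,HS}. Observability again means that $G/H$ is quasi-affine. In the presence of parameters, this says that $G/H$ is cut out in an affine space by finitely many equations and one open condition on the coordinates and their transforms (Definition \ref{defobs}). The corresponding statement for algebras is:

\begin{theorem}[= Theorem \ref{algebras}]\label{B}
Solution algebras in $P$ are anti-equivalent to pointed affine quasi-homogeneous $G$-$\Pi$-schemes. In each of the latter the orbit of the base point is open.
\end{theorem}

For $\Pi=\emptyset$ we recover the two main theorems of \cite{NS}, and remove the three restrictions on difference equations mentioned above. The general case does not follow by applying these theorems to the ordinary Picard--Vessiot extensions obtained by bounding the order of the transforms. Indeed, an observable subgroup can have non-observable image in every one of their Galois groups (Example \ref{sl3}).

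This raises the question of how to recognize observable subgroups. If all parameters are derivations, it suffices to look at Zariski closures (Corollary \ref{zariski}). With a difference parameter, the answer involves the real numbers, whatever the field of constants. Let $X(H)$ be the character group of $H$, and let $E(G,H)$ be the set of characters by which $H$ acts on lines in representations of $G$.

\begin{theorem}[= Theorem \ref{spectral}]\label{C}
Assume that $\Pi$ consists of one endomorphism $\sigma$ and any number of derivations. Then $H$ fails to be observable if and only if there are a real number $a\geq 0$ and a nonzero homomorphism $\ell\colon X(H)\to\bR$ with $\ell\circ\sigma=a\ell$ that is nonnegative on $E(G,H)$.
\end{theorem}

For instance, take $f=\sum a_jt^j\in\bZ[t]$, and adjoin to $\bC(x)$ the functions $\Ai'(x)/\Ai(x)$ and $\prod_j\Ai(x+j)^{a_j}$ together with their shifts by positive integers. Here $\Ai$ is the Airy function. The result is a solution field exactly when $f$ has no root in $[0,\infty)$ (Example \ref{airy}). With two endomorphisms the analogue of Theorem \ref{C} is false (Example \ref{two}). Theorem \ref{several} gives a criterion that is valid for any number of them.

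The anti-equivalence in Theorem \ref{B} follows by descent, much as in \cite{An,NS}. The main new input for Theorems \ref{A} and \ref{B} is Theorem \ref{orbit}, by which an orbit in a representation is described by conditions of finite order. Its proof adapts to orbits the idea behind Wibmer's growth groups \cite{Wi}. For group schemes of infinite type without operators, the representation-theoretic notion of observability from \cite{BHM} is studied in \cite{DE} and (\cite{Co}, Appendix A). Our numerical criteria rest on Kempf's theorem \cite{Ke} and on positivity results of P\'olya \cite{Po} and Einsiedler--Mouat--Tuncel \cite{EMT}. The use of instability in the study of observable subgroups goes back to Sukhanov \cite{Su}.

\section{Picard--Vessiot rings with parameters}

We use the conventions of (\cite{NS}, \S 2). Thus $\cC$ is a $k$-linear abelian symmetric monoidal category with small colimits that commute with the tensor product. Its unit object is simple with endomorphism field $k$. It is pointed by a faithful exact tensor functor $\cC\to\Mod(R)$ that preserves colimits. We omit this functor from the notation, so that the constants $N^\nabla=\Hom_\cC(1,N)$ of an object $N$ form a subset of $N$. All rings are commutative. A nonzero ring in $\cC$ is simple if it has no nontrivial ideals in $\cC$.

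\begin{definition}
A \emph{Picard--Vessiot ring} is a simple ring $P$ in $\cC$, faithfully flat over $R$, such that $P^\nabla=k$ and the $P$-module $P\otimes_RP$ is generated by its constants. Put $\omega(N)=(P\otimes_RN)^\nabla$. An object $N$ is \emph{solvable} if the map
\begin{equation}\label{can}
P\otimes_k\omega(N)\to P\otimes_RN
\end{equation}
is surjective. It is \emph{finite} if moreover it is finitely generated over $R$.
\end{definition}

The Picard--Vessiot ring of an object $X$ in the sense of \cite{NS} has these properties, and the finite objects are then those of $\langle X\rangle_\otimes$ (\cite{NS}, \S 3).

We recall the standard consequences of the definition; compare \cite{AM,Ma}. Since $P$ is a simple $P$-module with endomorphism field $k$, the $P$-submodules of $P\otimes_kW$ in $\cC$ come from subspaces of $W$. Hence (\ref{can}) is always injective, and subquotients of solvable objects are solvable. In particular,
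\begin{equation}\label{torsor}
P\otimes_RP=P\otimes_k\cO(G),\qquad\text{where }\cO(G):=\omega(P).
\end{equation}
The maps $p\otimes n\mapsto p\otimes1\otimes n$ make $\cO(G)$ a Hopf algebra, and make $\omega(N)$ a left comodule for solvable $N$. By (\ref{torsor}), $\Spec P$ is a torsor over $R$ under the \emph{Galois group} $G$. By faithfully flat descent, $\omega$ is a tensor equivalence from solvable objects to left comodules. A quasi-inverse sends $W$ to the equalizer in $\cC$ of the two maps $P\otimes_kW\rightrightarrows P\otimes_k\cO(G)\otimes_kW$.

For finite $N$, the space of solutions $V=\Hom_\cC(N,P)=\omega(N)^\vee$ is a representation of $G$ through the action on $P$. Every finite-dimensional representation arises in this way. For $v\in V$, the map $\omega(v)\colon V^\vee\to\cO(G)$ sends $\lambda$ to the function $g\mapsto\lambda(gv)$.

Now fix a set of symbols $\Pi=\{\sigma_1,\dots,\sigma_d,\partial_1,\dots,\partial_e\}$. \emph{If $e>0$, we assume throughout that $k$ has characteristic $0$.} A \emph{$\Pi$-ring} is a ring on which the $\sigma_i$ act as endomorphisms and the $\partial_j$ as derivations, all commuting with each other. The $\sigma_i$ need not be injective or surjective.

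\begin{definition}
A \emph{Picard--Vessiot ring with parameters} is a Picard--Vessiot ring $P$ with a $\Pi$-structure on its underlying ring, such that the subrings $R\subset P$ and $\cO(G)\subset P\otimes_RP$ are $\Pi$-stable and $P$ is finitely generated as an $R$-$\Pi$-algebra.
\end{definition}

In this case $k$ is $\Pi$-stable, being the image of $\cO(G)$ under multiplication. The identification (\ref{torsor}) and the Hopf algebra structure commute with $\Pi$. By (\ref{torsor}), $\cO(G)$ is finitely generated as a $k$-$\Pi$-algebra.

\begin{example}\label{ow}
In \cite{OW} one has $\Pi=\{\sigma\}$, and $R=K$ is a $\phi$-pseudo $\sigma$-field. This means a finite product of fields with commuting endomorphisms $\phi,\sigma$ and no nontrivial $\phi$-stable ideal. Take for $\cC$ the category of $K$-modules with a $\phi$-semilinear endomorphism. A $\sigma$-Picard--Vessiot extension $L|K$ with fundamental matrix $Y$ is the total ring of fractions of the $K$-$\sigma$-algebra $P$ generated by the entries of $Y$ and $\det(Y)^{-1}$. This ring is $\phi$-simple with constants $k=K^\phi$ (\cite{OW}, \S 2.3). The matrix $(Y\otimes1)^{-1}(1\otimes Y)$, its inverse and their transforms are constant, and their entries generate $P\otimes_KP$ as a $P$-algebra. So $P$ is a Picard--Vessiot ring with parameters. The rings of \cite{CS,DHW1,HS} are treated in the same way.
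\end{example}

\begin{lemma}\label{dictionary}
A subring $S\subset P$ in $\cC$ is $\Pi$-stable if and only if $\omega(S)\subset\cO(G)$ is. In that case a subobject $N\subset S$ generates $S$ as an $R$-$\Pi$-algebra if and only if $\omega(N)$ generates $\omega(S)$ as a $k$-$\Pi$-algebra.
\end{lemma}

\begin{proof}
The subring $P\otimes_RS=P\otimes_k\omega(S)$ of (\ref{torsor}) meets $1\otimes P$ in $1\otimes S$, by faithful flatness, and meets $\cO(G)$ in $\omega(S)$. So each of $S$ and $\omega(S)$ is stable exactly when this subring is. Let $S'$ and $A'$ be the $\Pi$-algebras generated by $N$ and $\omega(N)$. Then $P\otimes_RS'$ and $P\otimes_kA'$ both equal the $P$-$\Pi$-algebra generated by $P\otimes_RN$. The second claim follows by faithful flatness.
\end{proof}

\section{Orbits}

A \emph{$\Pi$-algebraic group} is an affine group scheme $G$ over the $\Pi$-field $k$ such that $\cO(G)$ is a finitely generated $k$-$\Pi$-algebra and the Hopf algebra structure commutes with $\Pi$. A closed subgroup $H$ is \emph{$\Pi$-closed} if its ideal $I(H)$ is $\Pi$-stable. We write $G(B)$ for the points with values in a $k$-algebra $B$. If $B$ is a $k$-$\Pi$-algebra, $G^\Pi(B)$ denotes the points that commute with $\Pi$. These points determine a $\Pi$-closed subgroup. By a representation we mean a finite-dimensional representation of the group scheme $G$.

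Let $\Theta$ be the free commutative monoid on $\Pi$, and $\Sigma$ the submonoid generated by the $\sigma_i$. For $\theta\in\Theta$, let $\bar\theta\in\Sigma$ be obtained by deleting the derivations. We order $\Theta$ by degree and then lexicographically. This order is compatible with multiplication. Its initial segments, written $\leq\theta$ and $<\theta$, are finite.

Fix a representation $\rho\in\GL_n(\cO(G))$ and a vector $v\in k^n$. Let $y$ be a column of $n$ $\Pi$-indeterminates. The $\Pi$-morphism $y\mapsto\rho y$ defines an action of $G$ on $\prod_{\theta\in\Theta}\bA^n$, the space with coordinates $\theta(y)$. By the Leibniz rule,
\begin{equation}\label{triang}
\theta(\rho y)=\bar\theta(\rho)\,\theta(y)+\text{terms linear in the $\alpha(y)$ with $\alpha<\theta$}.
\end{equation}
So $G$ acts linearly on $\bA_I=(\bA^n)^I$ for each finite initial segment $I$.

For a $k$-$\Pi$-algebra $B$ and $z\in B^n$, put $z_I=(\theta z)_{\theta\in I}$. Let $O_I\subset\bA_I$ be the orbit of $v_I$, and $H_I\subset G$ its stabilizer. The group $G$ acts through a faithfully flat quotient of finite type. Hence $O_I$ is a locally closed subscheme and $G\to O_I$ is faithfully flat (\cite{DG}, III, \S 3, 5.2). The intersection $G_v$ of the $H_I$ is defined by the entries of all $\theta(\rho v-v)$. It is the $\Pi$-closed subgroup with $G_v^\Pi(B)=\{g\in G^\Pi(B):gv=v\}$, and we call it the \emph{$\Pi$-stabilizer} of $v$.

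\begin{theorem}\label{orbit}
There is an element $\mu\in\Theta$ such that, for every $k$-$\Pi$-algebra $B$ and every $z\in B^n$, the following are equivalent:
\begin{enumerate}
\item $z_{\leq\mu}\in O_{\leq\mu}(B)$;
\item $z=gv$ for some faithfully flat $B$-$\Pi$-algebra $B'$ and some $g\in G^\Pi(B')$.
\end{enumerate}
\end{theorem}

We prove this by comparing the fibres of the projections $O_{\leq\theta}\to O_{<\theta}$. Identify the fibre of $\bA_{\leq\theta}$ over $v_{<\theta}$ with $\bA^n$, taking $v_{\leq\theta}$ as origin. The group $H_{<\theta}$ acts on it by
\begin{equation}\label{affine}
u\mapsto\bar\theta(\rho)u+\theta(\rho v-v).
\end{equation}
Let $\Gamma_\theta$ be the image of $H_{<\theta}$ in the affine group of $\bA^n$, and $\Lambda_\theta$ the image of $\Gamma_\theta$ in $\GL_n$. Every point of $O_{\leq\theta}$ has the form $gv_{\leq\theta}$ after a faithfully flat extension. So the fibre of $O_{\leq\theta}$ over $v_{<\theta}$ is the orbit $F_\theta=\Gamma_\theta\cdot0\subset\bA^n$.

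We also need to let $\pi\in\Pi$ act on ordinary points. Let $B$ be a $k$-algebra. If $\pi=\sigma$ is an endomorphism, let $B^\pi$ be $B$ with $k$ acting through $\sigma$. If $\pi=\partial$ is a derivation, let $B^\pi$ be $B[\varepsilon]/(\varepsilon^2)$ with $k$ acting through $c\mapsto c+\varepsilon\partial(c)$. A $k$-algebra map $f$ from a $k$-$\Pi$-algebra to $B$ gives a $k$-algebra map $f^\pi$ to $B^\pi$, namely $f\circ\sigma$ or $f+\varepsilon f\circ\partial$. This construction is compatible with $\Pi$-morphisms and tensor products. For $g\in G(B)$ and $w=(w_\alpha)_{\alpha\in\Theta}$ we therefore have
\[
(gw)^\pi=g^\pi w^\pi,\qquad(w^\sigma)_\alpha=w_{\sigma\alpha},\qquad(w^\partial)_\alpha=w_\alpha+\varepsilon w_{\partial\alpha}.
\]
The point $(\alpha v)_\alpha$ is sent to itself.

For a $k$-scheme $F$, let $F^\sigma$ be its base change along $\sigma$, so that $F^\sigma(B)=F(B^\sigma)$. For a subscheme $F\subset\bA^n$ containing $0$, let $F^\partial\subset\bA^n$ be its tangent space at $0$, so that $F^\partial(B)=\{u:\varepsilon u\in F(B^\partial)\}$.

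\begin{lemma}\label{step}
For $\pi\in\Pi$ and $\theta\in\Theta$ we have $F_{\pi\theta}\subset F_\theta^\pi$. Suppose that equality holds. Then for every $k$-$\Pi$-algebra $B$ and $z\in B^n$, the condition $z_{<\pi\theta}\in O_{<\pi\theta}(B)$ implies $z_{\leq\pi\theta}\in O_{\leq\pi\theta}(B)$.
\end{lemma}

\begin{proof}
For a $k$-algebra $B$ put
\[
W(B)=\{w\in\bA_{\leq\pi\theta}(B):\ w_{<\pi\theta}\in O_{<\pi\theta}(B),\ (w^\pi)_{\leq\theta}\in O_{\leq\theta}(B^\pi)\},
\]
where the subscripts denote truncation. This makes sense because $\alpha\leq\theta$ implies $\pi\alpha\leq\pi\theta$. The functor $W$ is stable under $G$ and contains $v_{\leq\pi\theta}$. Membership in it can be tested after a faithfully flat extension. Hence $O_{\leq\pi\theta}\subset W$.

Suppose that $w$ is obtained from $v_{\leq\pi\theta}$ by adding $u$ to the last coordinate. Then $(w^\pi)_{\leq\theta}$ is obtained from $v_{\leq\theta}$ by adding $u$, respectively $\varepsilon u$, to the last coordinate. So the fibre of $W$ over $v_{<\pi\theta}$ is $F_\theta^\pi$, which proves the inclusion. After a faithfully flat extension, $G$ moves any point of $W$ into this fibre. Thus $F_{\pi\theta}=F_\theta^\pi$ implies $W=O_{\leq\pi\theta}$.

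It remains to see that $w=z_{\leq\pi\theta}$ lies in $W(B)$ when $z_{<\pi\theta}\in O_{<\pi\theta}(B)$. Since $\theta<\pi\theta$, we have $z_{\leq\theta}\in O_{\leq\theta}(B)$. The image of this point under the $k$-algebra map $\mathrm{id}^\pi\colon B\to B^\pi$ is $(w^\pi)_{\leq\theta}$, as required.
\end{proof}

\begin{lemma}\label{dickson}
All but finitely many elements of $\Theta$ can be written as $\pi\theta$ with $\pi\in\Pi$ and $F_{\pi\theta}=F_\theta^\pi$.
\end{lemma}

\begin{proof}
If $g\in H_{<\sigma\theta}(B)$, then $g^\sigma\in H_{<\theta}(B^\sigma)$, and the two points give the same affine map in (\ref{affine}). Hence $\Gamma_{\sigma\theta}\subset\Gamma_\theta^\sigma$. For a derivation $\partial$ we have $H_{<\partial\theta}\subset H_{\leq\theta}$ and $\overline{\partial\theta}=\bar\theta$. Hence $\Lambda_{\partial\theta}$ lies in the image in $\Lambda_\theta$ of the stabilizer of $0$ in $\Gamma_\theta$.

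Suppose that there are infinitely many exceptions. By Dickson's lemma they contain an infinite chain under divisibility. Refine it to a sequence with $\theta_{j+1}=\pi_j\theta_j$ and $\pi_j\in\Pi$. Then the inclusion $F_{\theta_{j+1}}\subset F_{\theta_j}^{\pi_j}$ is strict for infinitely many $j$. Consider the system $k\to k\to\cdots$ whose $j$-th map is $\pi_j$ if this is an endomorphism, and the identity otherwise. Let $\Omega$ be an algebraic closure of its direct limit. Denote by $F_j,\Gamma_j,\Lambda_j$ the base changes of $F_{\theta_j},\Gamma_{\theta_j},\Lambda_{\theta_j}$ along the $j$-th embedding $k\to\Omega$. The $\Lambda_j$ decrease. If $\pi_j$ is an endomorphism, then $\Gamma_{j+1}\subset\Gamma_j$ and $F_{j+1}\subset F_j$. Otherwise $F_{j+1}\subset T_0F_j$.

If only finitely many $\pi_j$ are derivations, the $\Gamma_j$ are eventually constant by noetherianity. Then so are the $F_j$, a contradiction.

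In the remaining case the characteristic is $0$, so the orbits $F_j$ are smooth and equidimensional. Hence $\dim F_j$ is nonincreasing. After discarding finitely many terms, both $\dim F_j$ and $\Lambda_j$ are constant. Let $\pi_j$ be a derivation. Since $\Lambda_{j+1}=\Lambda_j$, every element of $\Gamma_j(\Omega)$ is the product of a translation in $\Gamma_j(\Omega)$ and an element fixing $0$. So $F_j$ is the group of translations in $\Gamma_j$, which in characteristic $0$ is a linear subspace. If $\pi_{j'}$ is the next derivation in the sequence, we obtain
\[
F_{j'}\subset\dots\subset F_{j+1}\subset T_0F_j=F_j.
\]
The two ends are linear spaces of the same dimension, so all these inclusions are equalities. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Take $\mu$ at least as large as all the exceptions in Lemma \ref{dickson}. If (2) holds, then $z_{\leq\mu}=gv_{\leq\mu}$ over $B'$, whence (1). If (1) holds, induction and Lemma \ref{step} give $z_{\leq\theta}\in O_{\leq\theta}(B)$ for all $\theta$. Let $B'$ be the quotient of $B\otimes_k\cO(G)$ by the $\Pi$-ideal generated by the entries of $\rho v-z$. It is the filtered colimit of the coordinate rings of the affine schemes $\Spec B\times_{O_{\leq\theta}}G$. These rings are faithfully flat over $B$, hence so is $B'$. The tautological point $g\in G^\Pi(B')$ satisfies $gv=z$.
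\end{proof}

\section{Observable subgroups}

In this section $H$ is a $\Pi$-closed subgroup of a $\Pi$-algebraic group $G$.

\begin{definition}\label{defobs}
A functor on $k$-$\Pi$-algebras is \emph{quasi-affine} if it has the form $B\mapsto\{z\in B^n:z_{\leq\mu}\in Y(B)\}$ for some $n$ and $\mu$ and a locally closed subscheme $Y\subset\bA_{\leq\mu}$. The subgroup $H$ is \emph{observable} if $G/H$ is quasi-affine. Precisely, we require a morphism from $G^\Pi$ to a quasi-affine functor whose nonempty fibres are the cosets $gH^\Pi(B)$, and along which every point lifts after a faithfully flat extension of $\Pi$-algebras.
\end{definition}

For $\Pi=\emptyset$ this is the usual notion. In that case we shall use the following theorem (\cite{AE}, Theorem 1.3): \emph{a closed subgroup scheme $H$ of an affine group scheme $G$ of finite type over a field has quasi-affine quotient if and only if every representation of $H$ embeds in a representation of $G$.}

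The first assertion of the next lemma is known for one endomorphism \cite{Wi} and for several \cite{Mc}, and is classical for derivations alone. The second is Chevalley's argument.

\begin{lemma}\label{chevalley}
The ideal $I(H)$ is finitely generated as a $\Pi$-ideal. There is a nonzero vector $v$ in a representation of $G$ such that $H^\Pi(B)=\{g\in G^\Pi(B):gv\in Bv\}$ for all $B$.
\end{lemma}

\begin{proof}
Choose a representation $\rho$ whose entries generate $\cO(G)$ as a $\Pi$-algebra. Let $H$ act on square matrices by left multiplication through $\rho$, and apply Theorem \ref{orbit} to the identity matrix. Condition (1) holds for the image of $\rho$ over $\cO(H)$. Since $O_{\leq\mu}$ is of finite presentation, it already holds over $B=\cO(G)/\mathfrak a$ for some finitely generated $\Pi$-ideal $\mathfrak a\subset I(H)$. By condition (2), the map $\cO(G)\to B\subset B'$ agrees on the entries of $\rho$ with a point of $H^\Pi(B')$. It therefore kills $I(H)$, and $I(H)=\mathfrak a$.

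Let $V\subset\cO(G)$ be a finite-dimensional subspace that is stable under right translations and contains $\Pi$-generators of $I(H)$. Let $v$ span the top exterior power of the $H$-stable subspace $V_0=V\cap I(H)$. If $g\in G^\Pi(B)$ and $gv\in Bv$, then $g$ preserves $V_0\otimes B$. Thus $f(g)=(gf)(1)=0$ for $f\in V_0$. Since $g$ commutes with $\Pi$, it kills $I(H)$.
\end{proof}

We write the character group $X(H)$ additively. It consists of the group-like elements of $\cO(H)$, so $\Sigma$ acts on it. The set $E(G,H)$ of the introduction is a submonoid, by taking tensor products. It is $\Sigma$-stable, as one sees by applying $\sigma_i$ to the matrix of a representation and to an eigenvector.

Moreover, $E(G,H)$ generates the group $X(H)$. Indeed, since $\cO(G)\to\cO(H)$ is surjective, each character $\chi$ occurs on a quotient $W/W'$ of $H$-stable subspaces of a representation of $G$. Then $\chi=\det W-\det W'$.

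\begin{theorem}\label{obs}
The following are equivalent:
\begin{enumerate}
\item $H$ is observable.
\item $H$ is the $\Pi$-stabilizer of a vector in a representation of $G$.
\item Every representation of $H$ embeds in a representation of $G$.
\item $E(G,H)$ is a group.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{orbit} gives $(2)\Rightarrow(1)$. For the converse, the morphism in Definition \ref{defobs} is given by some $f\in\cO(G)^n$, which is invariant under right translation by $H$. If $g\in G^\Pi(B)$ fixes $f$, then $f(g)=f(1)$, so $g\in H^\Pi(B)$. Thus $H$ is the $\Pi$-stabilizer of $f$, which lies in a finite-dimensional subrepresentation of $\cO(G)^n$.

$(2)\Rightarrow(3)$. Let $H=G_v$, and let $W$ be a representation of $H$. Its coefficients lie in the image of a finitely generated Hopf subalgebra $A\subset\cO(G)$. The ideals $A\cap I(H_{\leq\theta})$ increase to $A\cap I(H)$, so one of them equals it. For this $\theta$, the groups $H_{\leq\theta}$ and $H$ have the same image in $\Spec A$. Choose a quotient $G'$ of $G$ of finite type that maps onto $\Spec A$ and acts on $\bA_{\leq\theta}$. Then $W$ extends to the image $H'$ of $H_{\leq\theta}$ in $G'$. Since $G'/H'=O_{\leq\theta}$ is quasi-affine, $W$ embeds in a representation of $G'$.

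The implication $(3)\Rightarrow(4)$ is clear. For $(4)\Rightarrow(2)$, take $v$ as in Lemma \ref{chevalley}, and let $\chi$ be the character of $H$ on $kv$. Choose an eigenvector $w$ with character $-\chi$. Then $H$ fixes $v\otimes w$, and every point fixing $v\otimes w$ preserves the line of $v$. So $H=G_{v\otimes w}$.
\end{proof}

\section{Solution algebras and solution fields}

Let $P$ be a Picard--Vessiot ring with parameters, and $G$ its Galois group.

\begin{definition}
A \emph{solution algebra} is an $R$-$\Pi$-subalgebra of $P$ generated by the image of a morphism $v\colon N\to P$ in $\cC$, with $N$ finite. Morphisms of solution algebras are inclusions.

A \emph{pointed affine quasi-homogeneous $G$-$\Pi$-scheme} is the spectrum $Z$ of a finitely generated $k$-$\Pi$-algebra, with a $G$-action given by a $\Pi$-morphism and a point $z\in Z^\Pi(k)$ whose orbit map $G\to Z$ is schematically dominant. Morphisms respect $\Pi$, the action and the point.
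\end{definition}

The $\Pi$-algebra generated by the image of $\omega(v)$ is a left coideal of $\cO(G)$. So by Lemma \ref{dictionary} a solution algebra is a subring of $P$ in $\cC$.

\begin{theorem}\label{algebras}
The assignment $S\mapsto Z=\Spec\omega(S)$, pointed by the image $z$ of $1\in G$, is an anti-equivalence between solution algebras and pointed affine quasi-homogeneous $G$-$\Pi$-schemes. If $S$ is generated by the solution $v$, then moreover:
\begin{enumerate}
\item The orbit $G/G_v$ is open in $Z$. That is, there is a finitely generated ideal $\mathfrak a\subset\omega(S)$ such that a point of $Z^\Pi(B)$ lies in $G^\Pi(B')z$ for some faithfully flat $B$-$\Pi$-algebra $B'$ if and only if $\mathfrak aB=B$.
\item The ring $P$ is flat over $S$, and (\ref{torsor}) induces $P\otimes_SP=P\otimes_k\cO(G_v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Through their orbit maps, the pairs $(Z,z)$ correspond to the finitely generated $\Pi$-subalgebras of $\cO(G)$ that are left coideals, and morphisms correspond to inclusions. These are exactly the $\Pi$-subalgebras generated by a finite-dimensional left coideal. The anti-equivalence now follows from Lemma \ref{dictionary}.

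Let $\rho$ be the representation on $\Hom_\cC(N,P)$. The algebra $A=\omega(S)$ is generated by the entries of the $\alpha(\rho v)$ for $\alpha\in\Theta$. Let $A_\theta$ be generated by those with $\alpha\leq\theta$. Then $\Spec A_\theta$ is the schematic closure of $O_{\leq\theta}$, and contains it as an open subscheme. Statement (1) follows from Theorem \ref{orbit}, with $\mathfrak a$ generated by an ideal of $A_\mu$ that defines the complement of $O_{\leq\mu}$.

The same description shows that $\cO(G)$ is flat over each $A_\theta$, hence over $A$. So $P\otimes_RP$ is flat over $P\otimes_RS$, and $P$ is flat over $S$ by descent. The kernel of $P\otimes_RP\to P\otimes_SP$ is generated by the kernel of the multiplication $P\otimes_RS\to P$. The latter is $P\otimes_kA^+$, where $A^+$ is the ideal of $z$. Since $A^+$ is generated by the entries of the $\alpha(\rho v-v)$, it generates $I(G_v)$. This proves (2).
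\end{proof}

\emph{For the rest of this section we assume that the total ring of fractions $L$ of $P$ is a finite product of fields.} For a solution algebra $S$, let $Q(S)\subset L$ be the ring of fractions $p/q$ with $p,q\in S$ and $q$ invertible in $L$. We call these rings \emph{solution fields}, although they may be products of fields. For a $\Pi$-closed subgroup $H$, let $L^H$ consist of the $p/q\in L$ such that $h(p)q=p\,h(q)$ in $P\otimes_kB$ for all $B$ and all $h\in H^\Pi(B)$. Equivalently, $p\otimes q$ and $q\otimes p$ have the same image in $P\otimes_k\cO(H)$.

\begin{theorem}\label{fields}
The map $H\mapsto L^H$ is injective on $\Pi$-closed subgroups. It restricts to an order-reversing bijection between observable subgroups of $G$ and solution fields.
\end{theorem}

\begin{proof}
Let $S$ be generated by $v$. We first show that $Q(S)=L^{G_v}$. By Theorem \ref{algebras} (2), non-zerodivisors of $S$ remain so in $P$. Thus $F=Q(S)$ is the total ring of fractions of $S$. As a subring of $L$, the ring $S$ is reduced with finitely many minimal primes. So $F$ is a finite product of fields, and $L$ is faithfully flat over $F$. Again by flatness, the localization map $P\otimes_SP\to L\otimes_FL$ is injective. Therefore $p/q$ lies in $F$ if and only if $p\otimes q=q\otimes p$ in $P\otimes_SP=P\otimes_k\cO(G_v)$, as claimed. By Theorem \ref{obs}, the solution fields are thus the $L^H$ with $H$ observable.

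It remains to show that $L^H\subset L^{H'}$ implies $H'\subset H$. Take $v\in V=\Hom_\cC(N,P)$ as in Lemma \ref{chevalley} for $H$. As $P$ is simple, $v(N)$ generates the unit ideal. Apply homogeneous prime avoidance in $\bigoplus_m v(N)^m$ to the primes induced by the finitely many minimal primes of $P$. This gives $m\geq1$ and $q\in v(N)^m$ invertible in $L$. The lines of $v$ and $v^{\otimes m}$ have the same stabilizer, so we may assume $m=1$.

The group $H$ acts on $v(N)$ by a character. Hence $p/q\in L^H\subset L^{H'}$ for all $p\in v(N)$. For $h\in H'^{\,\Pi}(B)$ this means that $q\cdot hv=h(q)\cdot v$ in
\[
\Hom_R(N,P\otimes_kB)=P\otimes_kB\otimes_kV.
\]
Projecting to $P\otimes_kB\otimes_k(V/kv)$ gives $hv\in Bv$. So $h\in H^\Pi(B)$.
\end{proof}

In the situation of Example \ref{ow}, the map $H\mapsto L^H$ is a bijection from $\sigma$-closed subgroups onto intermediate $\phi$-pseudo $\sigma$-fields (\cite{OW}, \S 2). We obtain the following answer to the problem of \cite{NS}.

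\begin{corollary}
Let $L|K$ be a $\sigma$-Picard--Vessiot extension in the sense of \cite{OW}. An intermediate $\phi$-pseudo $\sigma$-field $L^H$ is generated by a solution $y\in L^m$ of some system $\phi(y)=Ay$ with $A\in\GL_m(K)$ if and only if $G/H$ is quasi-affine.
\end{corollary}

\begin{proof}
We check that the rings generated by such $y$ are the solution fields. Given $y$, the $K$-span $N$ of its entries satisfies $K\phi(N)=N$. So $\{p\in P:pN\subset P\}$ is a nonzero $\phi$-stable ideal, and $N$ is a finite subobject of $P$. Conversely, a finite object $N$ has constant rank by (\ref{can}), so it is free over $K$. The matrix of $\phi$ in a basis is invertible, because it is so over $P$. A morphism $N\to P$ maps this basis to a solution $y$.
\end{proof}

\section{A numerical criterion}

The monoid $E(G,H)\subset X(H)$ makes sense for any homomorphism $H\to G$ of affine group schemes. Let $C(G,H)\subset X(H)\otimes\bR$ be the convex cone it generates. A rational vector in a cone generated by rational vectors is a nonnegative rational combination of them. So a character lies in $C(G,H)$ exactly when a positive multiple of it lies in $E(G,H)$. If $\chi$ and $-m\chi$ lie in $E(G,H)$ for some $m\geq 1$, then so does $-\chi=-m\chi+(m-1)\chi$. By Theorem \ref{obs}, \emph{a $\Pi$-closed subgroup $H$ is therefore observable if and only if $C(G,H)$ is a linear subspace.}

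We first show that this cone is finitely generated up to the action of $\Sigma$. For $G$ of finite type we have three elementary facts.
\begin{enumerate}
\item[(a)] If $H$ maps into a closed subgroup $G'$ with $G/G'$ quasi-affine, then $E(G',H)=E(G,H)$. This follows from the theorem of \cite{AE} quoted above.
\item[(b)] If $U\subset G$ is normal and unipotent, then $E(G/U,H)=E(G,H)$. Indeed, an eigenvector has nonzero image in some composition factor, on which $U$ acts trivially.
\item[(c)] Membership in $E(G,H)$ is unaffected by field extensions. Indeed, it means that the corresponding eigenspace of $H$ in $\cO(G)$ is nonzero.
\end{enumerate}

\begin{lemma}\label{product}
Let $G_1,\dots,G_m$ be affine group schemes of finite type, and let $G\subset\prod G_i$ be a closed subgroup whose projections are faithfully flat. Then $C(G,H)=\sum_iC(G_i,H)$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. For the other one we may assume $m=2$ by induction. By Goursat's lemma, $G=G_1\times_QG_2$ for a common quotient $Q$. Then $(G_1\times G_2)/G\cong Q$ is affine, so by (a) we may assume $G=G_1\times G_2$.

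A character $\chi\in E(G,H)$ has an eigenvector $v$ in $\cO(G_1)\otimes\cO(G_2)$, hence in some $V_1\otimes V_2$ with $V_i$ a representation of $G_i$. Let $W_1\subset V_1$ and $W_2\subset V_2$ be the images of the two linear maps $V_2^\vee\to V_1$ and $V_1^\vee\to V_2$ defined by $v$. They are $H$-stable of the same dimension $r\geq1$, and $v$ gives an $H$-isomorphism $W_2^\vee\otimes\chi\cong W_1$. So $r\chi=\det W_1+\det W_2$, and $\det W_i$ occurs on a line in $\bigwedge^rV_i$.
\end{proof}

\begin{lemma}\label{polyhedral}
If $H$ is a closed subgroup of an affine group scheme $G$ of finite type over a field, then $C(G,H)$ is a rational polyhedral cone.
\end{lemma}

\begin{proof}
The inverse image of a rational polyhedral cone under a rational linear map of finite-dimensional spaces is again one. So by (c) we may assume that $k$ is algebraically closed.

Let $G'$ and $H'$ be the reduced identity components. Then $E(G',H')=E(G,H')$ by (a). We claim that a character $\chi$ of $H$ lies in $C(G,H)$ as soon as $\chi|_{H'}$ has an eigenvector $v$ in a representation of $G$. The $\chi$-eigenvectors in $\cO(G)$ are the sections of a line bundle $\mathcal L$ on $G/H$. For a linear form $\lambda$, the function $g\mapsto\lambda(gv)$ is a section of the pullback of $\mathcal L$ under the finite locally free map $G/H'\to G/H$. For general $\lambda$, it vanishes nowhere on the fibre over the base point. Its norm is then a nonzero section of a power of $\mathcal L$, which proves the claim.

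We may thus assume that $G$ and $H$ are smooth and connected. By (b) we may take $G$ reductive, replacing $H$ by its image. For an embedding $G\subset\GL(W)$ the quotient is affine \cite{Ri}. So by (a) we may assume $G=\GL(W)$.

Let $v$ be an eigenvector of $H$ with character $\chi\neq0$. Then $0$ lies in the closure of $Gv$. We apply Kempf's theorem (\cite{Ke}, Theorem 3.4 and Corollary 3.5) with the standard norm on cocharacters. It provides a parabolic subgroup $\mathsf P$, containing the stabilizer of $kv$ in $G(k)$, with the following property. Every maximal torus $T\subset\mathsf P$ has a cocharacter $\lambda$ that defines $\mathsf P$ and maximizes $\min_\alpha\langle\alpha,\lambda\rangle/\|\lambda\|$. Here $\alpha$ runs over the $T$-weights occurring in $v$, and the maximum is positive.

Choose $T$ containing a maximal torus $T_H$ of $H$, and use the norm to identify its characters and cocharacters. Then $\lambda$ is a positive multiple of the point $\beta$ nearest to $0$ in the convex hull of the $\alpha$. Each $\alpha$ restricts to $\chi$ on $T_H$, hence so does $\beta$. Let $a_1>\dots>a_s$ be the weights of $\lambda$ on $W$, and let $W_i$ be the sum of the weight spaces of weight at least $a_i$. The $W_i$ are stable under $\mathsf P\supset H$, and as a character of $T$,
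\[
\lambda=\sum_{i<s}(a_i-a_{i+1})\det W_i+a_s\det W.
\]
The restriction $X(H)\to X(T_H)$ is injective. So $\chi$ lies in the cone generated by $-\det W$ and the finitely many characters of $H$ on lines in $\bigwedge W$. All of these belong to $E(G,H)$.
\end{proof}

We return to a $\Pi$-closed subgroup $H$ of a $\Pi$-algebraic group $G$. Choose a representation $\rho$ whose entries generate $\cO(G)$ as a $\Pi$-algebra. For $\nu\in\Sigma$, let $G[\nu]$ and $H[\nu]$ be the images of $G$ and $H$ in $\GL_n$ under $\nu(\rho)$. For the unit element $\nu=1$ these are the Zariski closures.

\begin{proposition}\label{cone}
We have $C(G,H)=\sum_{\nu\in\Sigma}C(G[\nu],H)$. There are $\chi_1,\dots,\chi_r\in E(G,H)$ such that $C(G,H)$ is generated by the $\nu\chi_i$ with $\nu\in\Sigma$.
\end{proposition}

\begin{proof}
The entries of $\theta(\rho)$ are coefficients of the representation $\bA_{\leq\theta}$. So every representation of $G$ factors through the image of $G$ in some $\GL(\bA_{\leq\theta})$. By (\ref{triang}) this image is block triangular, with diagonal blocks of the form $\nu(\rho)$. The first assertion follows from (b) and Lemma \ref{product}.

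For an endomorphism $\sigma\in\Pi$, the map $g\mapsto g^\sigma$ shows that $G[\sigma\nu]\subset G[\nu]^\sigma$ and $H[\sigma\nu]\subset H[\nu]^\sigma$. We claim that all but finitely many elements of $\Sigma$ can be written as $\sigma\nu$ in such a way that both inclusions are equalities and $X(H[\sigma\nu])$ has the same rank as $X(H[\nu])$. Otherwise, form a chain through infinitely many exceptions and a field $\Omega$ as in Lemma \ref{dickson}. Over $\Omega$ the two sequences of groups decrease, so they become constant. From then on the ranks are nondecreasing and bounded, a contradiction.

For such a factorization, $\sigma$ maps $X(H[\nu])\otimes\mathbb Q$ isomorphically onto $X(H[\sigma\nu])\otimes\mathbb Q$. By (c), $C(G[\sigma\nu],H)=\sigma C(G[\nu],H)$. It remains to apply Lemma \ref{polyhedral} to the finitely many exceptions.
\end{proof}

If $d=0$, then $\Sigma=\{1\}$, and we obtain:

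\begin{corollary}\label{zariski}
If all parameters are derivations, then $H$ is observable in $G$ if and only if its Zariski closure is observable in that of $G$.
\end{corollary}

In general, let $t_j$ act on $X(H)\otimes\bR$ as $\sigma_j$, and consider the module of relations
\[
M=\Big\{m\in\bR[t_1,\dots,t_d]^r:\ \sum_im_i\chi_i=0\Big\}.
\]
Since $E(G,H)$ generates $X(H)$, we have $X(H)\otimes\bR=\bR[t_1,\dots,t_d]^r/M$. The cone $C=C(G,H)$ is a subspace exactly when it contains all the $-\chi_i$. By adding the corresponding relations, we see that observability is equivalent to the following condition.
\begin{enumerate}
\item[$(*)$] $M$ contains a vector whose entries have nonnegative coefficients and positive constant terms.
\end{enumerate}

\begin{theorem}\label{spectral}
Assume $d=1$, and write $\sigma=\sigma_1$. Then $H$ fails to be observable if and only if there are $a\in[0,\infty)$ and a nonzero homomorphism $\ell\colon X(H)\to\bR$ with $\ell\circ\sigma=a\ell$ that is nonnegative on $E(G,H)$, or equivalently on $\chi_1,\dots,\chi_r$.
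\end{theorem}

\begin{proof}
If $H$ is observable, then $E(G,H)=X(H)$, so there is no such $\ell$. Conversely, assume that there is none. We prove $(*)$ by a one-variable form of the patching argument of \cite{EMT}.

Let $a\in[0,\infty)$. A nonzero vector $l\in\bR_{\geq0}^r$ orthogonal to all $m(a)$ with $m\in M$ would give a forbidden $\ell$, by the rule $\sum p_i\chi_i\mapsto\sum p_i(a)l_i$. Recall Gordan's theorem: over an ordered field, a space of $r$-tuples contains a vector with positive entries unless it is orthogonal to a nonzero vector with nonnegative entries. It shows that some $m\in M$ has all entries positive at $a$.

Apply Gordan's theorem also to $M\otimes\bR(t)$, with $\bR(t)$ ordered by the sign near $+\infty$. A nonzero nonnegative orthogonal vector would specialize to a vector $l$ as above for large $a$. So $M$ contains a vector $m_\infty$ whose entries have positive leading coefficients. Choose $b>0$ such that these entries are bounded below on $[b,\infty)$ by a positive constant.

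On $[0,b+2]$, combine finitely many of the locally positive vectors by a partition of unity, and approximate the partition by polynomials. This gives $m_0\in M$ with entries positive on $[0,b+2]$. Put
\[
m=m_0+\Big(\frac{t}{b+1}\Big)^Nm_\infty .
\]
For large $N$, the second term is small on $[0,b]$, both terms are positive on $[b,b+2]$, and the second dominates on $[b+2,\infty)$. So the entries of $m$ are positive on $[0,\infty)$. By P\'olya's theorem \cite{Po}, a polynomial that is positive on $[0,\infty)$ acquires nonnegative coefficients after multiplication by any sufficiently large power of $1+t$. This proves $(*)$.
\end{proof}

For several endomorphisms there are further conditions at infinity. Call a real Laurent polynomial \emph{positive} if it is nonzero and has nonnegative coefficients. For a weight vector $w$, let $\operatorname{in}_w(f)$ be the sum of the terms of $f$ of largest weight. By (\cite{EMT}, Theorem 1.3), for a finite set $J$, a submodule of $\bR[t_j^{\pm1}:j\in J]^r$ contains a vector with positive entries if and only if:
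\begin{enumerate}
\item[(i)] for every $a\in(0,\infty)^J$ it contains a vector $m$ with all $m_i(a)>0$, and
\item[(ii)] for every nonzero $w\in\bR^J$ it contains a vector $m$ with all $\operatorname{in}_w(m_i)$ positive.
\end{enumerate}
For $J\subset\{1,\dots,d\}$, let $M_J\subset\bR[t_j^{\pm1}:j\in J]^r$ be the submodule generated by the image of $M$ under the substitution $t_j=0$ for $j\notin J$.

\begin{theorem}\label{several}
For arbitrary $d$, the subgroup $H$ is observable if and only if $M_J$ satisfies \textup{(i)} and \textup{(ii)} for every $J\subset\{1,\dots,d\}$.
\end{theorem}

\begin{proof}
Necessity follows from $(*)$. Suppose that $C$ is not a subspace. The space $C_0=C\cap(-C)$ is stable under the $t_j$, and a sum of elements of $C$ lies in $C_0$ only if each term does. Call a monomial in the $t_j$ with $j\in J$ a $J$-monomial. Let $D_J$ be the set of pairs $(i,\nu)$, with $\nu$ a monomial in the remaining variables, such that $\tau\nu\chi_i\notin C_0$ for all $J$-monomials $\tau$. As $D_\emptyset$ is nonempty, we may choose $J$ maximal with $D_J$ nonempty.

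The set $D_J$ is stable under replacing $\nu$ by a divisor. If it were infinite, it would therefore contain $(i,t_j^N)$ for some $i$, some $j\notin J$ and all $N$. Then $(i,1)\in D_{J\cup\{j\}}$, contrary to maximality. So we may choose $(i,\nu)\in D_J$ with $\nu$ of maximal degree. There is then a $J$-monomial $\tau$ such that $\tau\nu t_j\chi_{i'}\in C_0$ for all $i'$ and all $j\notin J$.

Assume that $M_J$ satisfies (i) and (ii). Clearing denominators, we find an element of $M$ that is congruent, modulo the $t_j$ with $j\notin J$, to a vector $m$ of positive polynomials in the other variables. Multiplying this relation by $\tau\nu$ gives $\sum_{i'}\tau\nu m_{i'}\chi_{i'}\in C_0$. Hence $\tau'\nu\chi_i\in C_0$ for some $J$-monomial $\tau'$, a contradiction.
\end{proof}

\section{Examples}

\begin{example}\label{airy}
Consider the Airy equation $y''=xy$ over $K=\bC(x)$, with parameter $\sigma(x)=x+1$. Its solutions, their derivatives and their shifts generate a Picard--Vessiot ring with parameters. The Galois group is $G=\prod_{j\geq0}\SL_2$, where the $j$-th factor acts on the solutions shifted by $j$ (\cite{DHW2}, Corollary 6.10). Every intermediate field of $L|K$ that is stable under $d/dx$ and $\sigma$ is the field of invariants of the subgroup that fixes it (\cite{DHW1}, Theorem 3.2).

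For $f=\sum a_jt^j\in\bZ[t]$, let $F_f$ be the $\sigma$-field generated over $K$ by
\[
\frac{\Ai'(x)}{\Ai(x)}\qquad\text{and}\qquad\prod_j\Ai(x+j)^{a_j}.
\]
It is stable under $d/dx$. The subgroup fixing the first function and its shifts is a product of Borel subgroups, with character group $\bZ[t]$. Inside it, the subgroup $H_f$ fixing $F_f$ is the common kernel of the multiples of $f$. Thus $X(H_f)=\bZ[t]/(f)$. An eigenvector of $H_f$ is a sum of highest weight vectors, so $E(G,H_f)$ is the image of $\bN[t]$. The homomorphisms $\ell$ of Theorem \ref{spectral} are the positive multiples of evaluation at the roots $a\geq0$ of $f$. Hence \emph{$F_f$ is a solution field if and only if $f$ has no root in $[0,\infty)$.} For example, $1-t+t^2$ gives a solution field and $1-3t+t^2$ does not.

The shifts needed to write down generating solutions cannot be bounded in terms of $\deg f$. Take $f=1+N(t-1)^2$ with $N\geq1$, so that $F_f$ is a solution field. One root of $f$ has argument strictly between $0$ and $1/\sqrt N$. For $m\leq\pi\sqrt N$, no nonzero element of $\bN[t]$ of degree at most $m$ vanishes there. So $H_f$ has no nonconstant invariants in $\cO(\SL_2^{m+1})$. Every solution algebra in $F_f$ other than $K$ therefore involves a shift by more than $\pi\sqrt N$.
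\end{example}

\begin{example}\label{sl3}
Let $G=\prod_{j\geq0}\SL_3$ over $\bC$, with $\sigma$ the shift. The product of the standard Borel subgroups has character group $\bZ[t]\varpi_1\oplus\bZ[t]\varpi_2$, where $\varpi_1,\varpi_2$ are the fundamental weights. Let $H$ be the common kernel of the multiples of $(1+t)\varpi_1+\varpi_2$. As before, $E(G,H)$ is generated by the $t^j\varpi_i$, so $H$ is observable by $(*)$. However, no relation of degree at most $m$ involves $t^m\varpi_2$. So the image of $H$ in the product of the first $m+1$ factors is not observable, for any $m$.
\end{example}

\begin{example}\label{two}
Let $d=2$ and $G=\prod_{\bN^2}\SL_2$ over $\bC$. Define $H_f$ as in Example \ref{airy}, for $f=1+(t_1-t_2)^2$. Since $f$ has no real zero, $\sigma_1$ and $\sigma_2$ have no common eigenvector in $\Hom(X(H_f),\bR)$. But the top degree form of a nonzero multiple of $f$ vanishes at $(1,1)$, and so has a negative coefficient. By $(*)$, the subgroup $H_f$ is not observable. Thus condition (ii) cannot be dropped from Theorem \ref{several}.
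\end{example}

\begin{example}
The hypotheses on $\Pi$ cannot be omitted from Theorem \ref{obs}. Let $G$ be the additive group, with $\cO(G)$ the polynomial ring in the transforms of a variable $y$. Let $H$ be the $\Pi$-closed subgroup defined by one of the following families, indexed by $j\geq1$:
\begin{itemize}
\item $(\partial^jy)^p$, for one derivation in characteristic $p$;
\item $\sigma_1\sigma_2^j(y)$, for two noncommuting endomorphisms;
\item $\sigma_j(y)$, for infinitely many commuting endomorphisms.
\end{itemize}
In each case $X(H)=0$, so condition (4) of the theorem holds. But $I(H)$ is not finitely generated as a $\Pi$-ideal, so $H$ is not the $\Pi$-stabilizer of a vector.
\end{example}

\end{document}
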